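\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\title{Minimizers and positive solutions of $(p,q)$-Laplace equations\\ at the critical pair of parameters\footnote{AMS Subject Classifications: 35J62, 35J20, 35P30}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
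We study the Dirichlet problem for $-\Delta_p u-\Delta_q u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u$, $1<q<p$, when $\alpha=\lambda_1(p)$ and $\beta\ge\beta_*$, where $\beta_*$ is the $q$-Rayleigh quotient of the first eigenfunction of the $p$-Laplacian. Bobkov and Tanaka left open whether the energy has a global minimizer at $(\lambda_1(p),\beta_*)$ for $p=2q$. We prove that the answer depends on the domain: for every $q>1$ there is no minimizer in a ball, while in each dimension $N\ge2$ there is one in a suitable perforated domain. We also find the exact ranges of exponents for which positive solutions with $\beta\ge\beta_*$ do not exist. For balls the range is $p\le 2q$. For the class of all domains of a given dimension $N\ge2$ it is precisely the range of validity of a generalized Picone inequality.

\smallskip
\noindent{\bf Keywords}: $(p,q)$-Laplacian, resonance, global minimizer, positive solutions, Picone inequality, perforated domain.
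\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded domain of class $C^2$, and let $1<q<p<\infty$. This article deals with the problem
\begin{equation}\label{eq:D}\tag{$GEV;\alpha,\beta$}
\left\{\begin{aligned}
-\Delta_p u-\Delta_q u&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u&&\text{in }\Omega,\\
u&=0&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
Its weak solutions are the critical points in $\W=\W(\Omega)$ of
$$
E_{\alpha,\beta}(u)=\frac1pH_\alpha(u)+\frac1qG_\beta(u),\qquad
H_\alpha(u)=\|\nabla u\|_p^p-\alpha\|u\|_p^p,\quad G_\beta(u)=\|\nabla u\|_q^q-\beta\|u\|_q^q .
$$
We write $\lambda_1(r)$ for the first Dirichlet eigenvalue of $-\Delta_r$, which is simple, and $\varphi_r$ for a positive first eigenfunction. Both $\varphi_r$ and every nonzero nonnegative solution of \eqref{eq:D} lie in $C^{1,\gamma}(\overline\Omega)$, are positive in $\Omega$, and have negative outer normal derivative, see \cite{L88,L91,PS}. Put
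$$
\beta_*=\frac{\|\nabla\varphi_p\|_q^q}{\|\varphi_p\|_q^q},\qquad m=\inf_{\W}E_{\lambda_1(p),\beta_*}.
$$
By \cite[Proposition A.1]{BT18}, $\varphi_p$ is not an eigenfunction of $-\Delta_q$, so that $\beta_*>\lambda_1(q)$ and $m<0$.

Continuing their work \cite{BT15}, Bobkov and Tanaka \cite{BT18} determined for which $(\alpha,\beta)$ the functional $E_{\alpha,\beta}$ has global minimizers and ground states (minimizers on the Nehari manifold), with one exception. At the pair $(\lambda_1(p),\beta_*)$ they showed that $m=-\infty$ if $p<2q$, that $m$ is finite if $p\ge2q$, and that $m$ is attained if $p>2q$. The last two facts rest on the improved Poincar\'e inequality of \cite{FT}, for which $\partial\Omega$ is assumed connected, see \cite[Section 1.2]{BT22}. Whether $m$ is attained for $p=2q$ was posed as a problem in \cite[Remark 3.8]{BT18}, and it is still listed as open in the recent paper \cite[Remark 3.4]{B26}.

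A closely related question concerns the threshold
$$
\beta_{ps}=\sup\{\beta:\ (GEV;\lambda_1(p),\beta)\text{ has a positive solution}\}.
$$
For $\alpha=\lambda_1(p)$, there is no positive solution if $\beta\le\lambda_1(q)$ and there is one if $\lambda_1(q)<\beta<\beta_*$, see \cite{BT18}. Thus $\beta_{ps}\ge\beta_*$. It was proved in \cite[Theorem 3.2]{BT20} that $\beta_{ps}=\beta_*$ if $\Omega$ is a ball and $p\le q+1$, and also if $\Omega$ is arbitrary and $p$ belongs to
$$
I(q)=\{p>1:\ (q-1)s^p+qs^{p-1}-(p-q)s+q-p+1\ge0\ \text{ for all } s\ge0\}.
$$
This set contains $2$, lies in $(1,q+1)$, and is not an interval when $q$ is close to $1$, see \cite[Lemma 1.6]{BT20}. On the other hand, $\beta_{ps}>\beta_*$ if $p>2q$ and $\partial\Omega$ is connected \cite{BT22}. In \cite[Section 1.3]{BT22} it is asked whether $\beta_{ps}=\beta_*$ for all $p\le 2q$ and all $\Omega$.

We answer both questions, for all exponents and in all dimensions. In balls, the nonexistence extends to the whole range $p\le2q$, and in particular $m$ is not attained for $p=2q$. For general domains the second question has a negative answer, and the condition $p\in I(q)$, which originates from a pointwise inequality, turns out to be necessary. Moreover, for $p=2q$ there are domains in which $m$ is attained.

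Section \ref{sec:main} contains the statements. In Section \ref{sec:prelim} we collect auxiliary facts and compute the energy level at infinity. Balls are treated in Section \ref{sec:ball} and perforated domains in Section \ref{sec:perf}. Appendix \ref{sec:app} compares the values of $\beta_*$ for radial domains.

\section{Statements of main results}\label{sec:main}

From now on $\lambda=\lambda_1(p)$, $\varphi=\varphi_p$, $H=H_\lambda$, $G=G_{\beta_*}$, $E=E_{\lambda,\beta_*}$, and $g=|\nabla\varphi|^q-\beta_*\varphi^q$. Note that $\intO g\,dx=0$.

\subsection{Global minimizers}
For a Lipschitz function $\zeta$ on $\overline\Omega$, with no boundary condition, set
$$
L(\zeta)=\intO\big(g\zeta+\varphi|\nabla\varphi|^{q-2}\nabla\varphi\cdot\nabla\zeta\big)dx .
$$
If $p>2$, we also use the quadratic form
$$
Q(\zeta)=\intO\varphi^2\A\nabla\zeta\cdot\nabla\zeta\,dx,\qquad
\A=|\nabla\varphi|^{p-2}\Big(I+(p-2)\frac{\nabla\varphi\otimes\nabla\varphi}{|\nabla\varphi|^2}\Big),
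$$
which is a version of the form studied in \cite{FT}. For $p=2q$, let $S$ be the supremum of $L(\zeta)^2/Q(\zeta)$ over nonconstant Lipschitz functions $\zeta$.

\begin{theorem}\label{thm:min}
Let $q>1$ and $p=2q$. Then the following assertions hold:
\begin{enumerate}
\item for every $\Omega$ we have $-\infty<m\le-S/2$, and $m$ is attained if $m<-S/2$;
\item if $\Omega$ is a ball in $\R^N$, $N\ge1$, then $m=-S/2$ and $m$ is not attained;
\item for every $N\ge2$ there is a smooth bounded domain in $\R^N$ for which $m<-S/2$, so that $m$ is attained by a positive solution of $(GEV;\lambda_1(p),\beta_*)$.
\end{enumerate}
\end{theorem}

Since $m$ equals the least energy on the Nehari manifold \cite[Proposition 3.7]{BT18}, the theorem applies equally to ground states. For a ball, $m$ is computed in Remark \ref{rem:value}.

\subsection{Positive solutions}

\begin{theorem}\label{thm:ball}
Let $\Omega$ be a ball in $\R^N$, $N\ge1$. Then $\beta_{ps}=\beta_*$ if and only if $p\le2q$. In this case $(GEV;\lambda_1(p),\beta)$ has a positive solution if and only if $\lambda_1(q)<\beta<\beta_*$.
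\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $N\ge2$ and $1<q<p$. The following statements are equivalent:
\begin{enumerate}
\item $p\in I(q)$;
\item $(GEV;\lambda_1(p),\beta_*)$ has no positive solution in any bounded $C^2$ domain of $\R^N$;
\item $\beta_{ps}=\beta_*$ for every bounded $C^2$ domain of $\R^N$.
\end{enumerate}
\end{theorem}

The new part of Theorem \ref{thm:sharp} is (iii)$\Rightarrow$(i).

\begin{remark}
For $N\ge2$, the existence of a positive solution with $\alpha=\lambda_1(p)$ and $\beta\ge\beta_*$ is therefore governed by three regimes. If $p\in I(q)$, there is none in any domain. If $p>2q$, there is one in every domain, see Proposition \ref{prop:inf}. For all remaining exponents both alternatives occur. We do not classify the domains in the last regime. In particular, we do not know what happens in convex domains other than balls, and our examples for Theorem \ref{thm:min} (iii) have disconnected boundary (cf.\ Remark \ref{rem:conn}).
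\end{remark}

\section{Preliminaries}\label{sec:prelim}

Below, $C$ denotes positive constants, $p'=p/(p-1)$, and $F=|\nabla\varphi|^{p-2}\nabla\varphi$.

\begin{lemma}\label{lem:super}
Let $\alpha\ge0$ and $\beta>\lambda_1(q)$. If $\bar u\in C^1(\overline\Omega)$ is a weak supersolution of \eqref{eq:D} with $\bar u\ge C^{-1}\varphi_q$, then \eqref{eq:D} has a positive solution $u\le\bar u$.
\end{lemma}
\begin{proof}
This is the usual truncation argument, cf.\ \cite{BT15}. Truncate the right-hand side at $0$ and $\bar u$. The corresponding functional is coercive and is negative at $t\varphi_q$ for small $t>0$. Its minimizer is nonzero and lies between $0$ and $\bar u$.
\end{proof}

\subsection{Identities of Picone type}
For $r>1$ and vectors (or scalars) $\xi,\eta$, put
$$
D_r(\xi,\eta)=|\xi|^r-|\eta|^r-r|\eta|^{r-2}\eta\cdot(\xi-\eta).
$$
This quantity is positive unless $\xi=\eta$. By homogeneity, convexity and Taylor's formula, for $\eta\ne0$,
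\begin{align}
D_r(\eta+\xi,\eta)&\ge C^{-1}\min\{|\eta|^{r-2}|\xi|^2,\ |\eta|^{r-1}|\xi|\},\label{eq:Dlow}\\
D_r(\eta+\xi,\eta)&\le C\min\{|\eta|^{r-2}|\xi|^2,\ |\xi|^r\}\qquad\text{if } r\le2.\label{eq:Dup}
\end{align}
Let $\mathcal Z$ be the set of positive Lipschitz functions on $\overline\Omega$. The functions $z\varphi$, $z\in\mathcal Z$, are dense among the nonnegative elements of $\W$. Picone's identity \cite{AH} reads
\begin{equation}\label{eq:picone}
D_r(\nabla(z\varphi),z\nabla\varphi)=|\nabla(z\varphi)|^r-|\nabla\varphi|^{r-2}\nabla\varphi\cdot\nabla(z^r\varphi).
\end{equation}
Integrating it with $r=p$ and $r=q$, we get
\begin{equation}\label{eq:HG}
H(z\varphi)=\intO D_p(\nabla(z\varphi),z\nabla\varphi)\,dx,\qquad
G(z\varphi)=\intO D_q(\nabla(z\varphi),z\nabla\varphi)\,dx+L(z^q).
\end{equation}

\subsection{Weighted estimates}
As $\varphi$ is comparable to the distance to $\partial\Omega$, the Poincar\'e inequality of \cite{BS,DD} gives, for $1\le r<\infty$ and Lipschitz $\zeta$ with zero mean,
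\begin{equation}\label{eq:BS}
\|\zeta\|_r\le C\|\varphi\nabla\zeta\|_r .
\end{equation}
The next estimate is due to Damascelli and Sciunzi \cite{DS}; see \cite{BL} for uniform versions. We recall the argument because the dependence of the constant matters to us.

\begin{lemma}\label{lem:DS}
Let $p>2$. Assume that $K^{-1}\le\lambda\le K$, and that $K^{-1}\le\varphi\le K$ and $|\nabla\varphi|\le K$ in a ball $B_{2r}\subset\Omega$. Then $\int_{B_r}|\nabla\varphi|^{3/2-p}dx\le C(N,p,r,K)$. In particular, $|\nabla\varphi|^{3/2-p}\in L^1(\Omega)$.
\end{lemma}
\begin{proof}
The set $\{\nabla\varphi=0\}$ has measure zero \cite[Theorem 1.1]{DS}. Outside it, $\varphi$ is smooth and $w=\partial_j\varphi$ solves $-\mathrm{div}(\A\nabla w)=(p-1)\lambda\varphi^{p-2}w$. Test with $\eta^2\,\mathrm{sign}(w)(|w|^{1/2}-\eps)_+$, where $\eta$ is a cut-off function, use Young's inequality, let $\eps\to0$, and sum over $j$. This yields $\int_{B_r}|\nabla\varphi|^{p-5/2}|D^2\varphi|^2dx\le C$. It remains to note that $K^{-p}\le\lambda\varphi^{p-1}\le C|\nabla\varphi|^{p-2}|D^2\varphi|$ a.e., and that $\nabla\varphi\ne0$ near $\partial\Omega$.
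\end{proof}

\subsection{The energy at infinity}
For $p>2q$ and connected $\partial\Omega$, the following proposition is contained in \cite{BT18,BT22}; see also \cite{B26,BK} for related results. Our proof uses duality instead of the improved Poincar\'e inequality, and it gives the exact level for $p=2q$.

\begin{proposition}\label{prop:inf}
Let $p\ge2q$. Put $m_\infty=-S/2$ if $p=2q$, and $m_\infty=0$ if $p>2q$. Then
$$
-\infty<m\le m_\infty\le\liminf_{\|\nabla u\|_p\to\infty}E(u).
$$
If $m<m_\infty$, which is always so for $p>2q$, then $m$ is attained and $\beta_{ps}>\beta_*$.
\end{proposition}
\begin{proof}
Since $L(1)=0$, \eqref{eq:BS} gives $|L(\zeta)|\le C\|\varphi\nabla\zeta\|_1$. By the Hahn--Banach theorem there is a bounded vector field $V$ with
\begin{equation}\label{eq:V}
L(\zeta)=\intO\varphi V\cdot\nabla\zeta\,dx\quad\text{for all Lipschitz }\zeta.
\end{equation}
If $p=2q$, then $S\le\intO\A^{-1}V\cdot V\,dx<\infty$ by Lemma \ref{lem:DS}. In this case we use the Riesz theorem to replace $V$ by a field, possibly unbounded, which satisfies \eqref{eq:V} and $\intO\A^{-1}V\cdot V\,dx=S$.

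Let $z\in\mathcal Z$. In \eqref{eq:HG}, drop the term with $D_q$, use \eqref{eq:V}, and minimize pointwise over $\xi=\varphi\nabla z$:
$$
E(z\varphi)\ge\intO\Big(\frac1pD_p(z\nabla\varphi+\xi,z\nabla\varphi)+z^{q-1}V\cdot\xi\Big)dx\ge-\intO\mathcal D(x,z(x))\,dx,
$$
where $\mathcal D(x,z)=\frac1{p'}z^pD_{p'}(F-z^{q-p}V,F)$. As $p'<2$, \eqref{eq:Dup} gives
$$
0\le\mathcal D(x,z)\le C\min\big\{z^{2q-p}|V|^2|\nabla\varphi|^{2-p},\ z^{p'(q-1)}|V|^{p'}\big\}.
$$
Hence $\mathcal D$ has an integrable majorant independent of $z$, and $m>-\infty$. As $z\to\infty$, $\mathcal D(x,z)$ tends a.e.\ to $0$ if $p>2q$, and to $\frac12\A^{-1}V\cdot V$ if $p=2q$, because $\A^{-1}$ is the Hessian of $|\cdot|^{p'}/p'$ at $F$.

Suppose that $\|\nabla u_n\|_p\to\infty$ and $E(u_n)\le C$. By evenness and density we may take $u_n=z_n\varphi$. Since $H(u_n/\|\nabla u_n\|_p)\to0$, the functions $u_n/\|\nabla u_n\|_p$ converge to a positive multiple of $\varphi$, so $z_n\to\infty$ a.e.\ along a subsequence. Dominated convergence now gives the lower bound at infinity.

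If $p=2q$, $\zeta$ is Lipschitz and $z=(t+\zeta)^{1/q}$, then \eqref{eq:HG} and Taylor's formula show that $E(z\varphi)\to Q(\zeta)/(2q^2)+L(\zeta)/q$ as $t\to\infty$. Minimizing over $\zeta$, we obtain $m\le-S/2$.

Finally, let $m<m_\infty$. Then minimizing sequences are bounded, so $m$ is attained. Moreover, the infimum of $E$ over a sufficiently large sphere of $\W$ exceeds $m$. Therefore, for $\beta$ close to $\beta_*$, the minimum of $E_{\lambda,\beta}$ over the corresponding ball is negative and is attained at an interior point $u$. Then $|u|$ is a positive solution.
\end{proof}

This proves Theorem \ref{thm:min} (i).

\section{Proofs for balls}\label{sec:ball}

For $s\in\R$, define
\begin{equation}\label{eq:f}
\begin{aligned}
f(s)&=(q-1)|s|^p-q|s|^{p-2}s+(p-q)s+q-p+1\\
&=q(1-s)(1-|s|^{p-2}s)-D_p(s,1).
\end{aligned}
\end{equation}
Thus $p\in I(q)$ if and only if $f\ge0$ on $(-\infty,0]$. The proof in \cite{BT20} for balls uses $f\ge0$ on $[0,\infty)$, which fails for $p>q+1$. We compensate the negative part of $f$ by the remainder $D_q$.

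\begin{lemma}\label{lem:alg}
Let $p\le2q$, and let $s,\sigma>0$ satisfy $\sigma(1-s^{p-1})\le s^{q-1}$ and $s\ne1$. Then $\sigma f(s)+D_q(1,s)>0$.
\end{lemma}
\begin{proof}
We may assume that $f(s)<0$. We have $f(1)=0$ and
$$
f'(t)=q(p-1)t^{p-2}(t-1)-(p-q)(t^{p-1}-1).
$$
For $t>1$ we have $t^{p-1}-1\le\max\{1,p-1\}\,t^{p-2}(t-1)$, and $(p-q)\max\{1,p-1\}\le q(p-1)$ since $p\le2q$. Hence $f\ge0$ on $[1,\infty)$, and so $s<1$. Using the bound on $\sigma$ and expanding, we get
$$
\sigma f(s)+D_q(1,s)\ge\frac{s^{q-1}f(s)}{1-s^{p-1}}+D_q(1,s)=1-\frac{(p-1)s^{q-1}(1-s)}{1-s^{p-1}}.
$$
It remains to see that the mean of $t^{p-2}$ over $[s,1]$ exceeds $s^{q-1}$. This is clear for $p\le2$. For $p>2$, note that the mean of $\log t$ exceeds $\frac12\log s$. By Jensen's inequality, the mean of $t^{p-2}$ then exceeds $s^{(p-2)/2}\ge s^{q-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
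Let $\Omega=B_R(0)$. By Proposition \ref{prop:inf} and the facts recalled in the Introduction, it suffices to exclude a positive solution $\bar u$ for $p\le2q$ and $\beta\ge\beta_*$.

\emph{Step 1: reduction to radial solutions.} Problem $(GEV;0,\beta)$ has a unique positive solution $u_0$, see \cite[Remark 2.3]{BT18}. It is therefore radial, and $u_0\le\bar u$ by Lemma \ref{lem:super}. Define $u_{j+1}\in\W$ by $-\Delta_pu_{j+1}-\Delta_qu_{j+1}=\lambda u_j^{p-1}+\beta u_j^{q-1}$. By comparison, the $u_j$ increase and stay below $\bar u$. They converge to a radial positive solution $u=u(r)$. We have
\begin{equation}\label{eq:rad}
\big(r^{N-1}(|u'|^{p-1}+|u'|^{q-1})\big)'=r^{N-1}(\lambda u^{p-1}+\beta u^{q-1}),\qquad
\big(r^{N-1}|\varphi'|^{p-1}\big)'=\lambda r^{N-1}\varphi^{p-1},
\end{equation}
and $X=-u'/u$, $Y=-\varphi'/\varphi$ are positive on $(0,R)$.

\emph{Step 2: an auxiliary function.} The function $y=Y^{p-1}$ satisfies
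$$
y'=\lambda+(p-1)y^{p'}-(N-1)y/r,\qquad y'(0+)=\lambda/N.
$$
It is increasing. This is obvious for $N=1$, and for $N\ge2$ we would have $y''=(N-1)y/r^2>0$ at a first zero of $y'$. Consequently,
$$
n(r)=\int_0^r t^{N-1}\varphi^q(\beta_*-Y^q)\,dt,
$$
which vanishes at $0$ and $R$, is positive on $(0,R)$.

\emph{Step 3: a monotone quantity.} Put $s=X/Y$, $\sigma=(uY)^{p-q}$, and
$$
P=r^{N-1}\varphi^q\big(u^{p-q}(X^{p-1}-Y^{p-1})+X^{q-1}\big)
=r^{N-1}\varphi^qY^{q-1}\big(s^{q-1}-\sigma(1-s^{p-1})\big).
$$
Equivalently,
$$
P=r^{N-1}(|u'|^{p-1}+|u'|^{q-1})\,\varphi^qu^{1-q}-r^{N-1}|\varphi'|^{p-1}\,\varphi^{q-p+1}u^{p-q}.
$$
Since $u$ and $\varphi$ are comparable, $P(0)=P(R)=0$. Differentiating with the help of \eqref{eq:rad}, we find
\begin{equation}\label{eq:P}
(P-n)'=r^{N-1}\varphi^q\big(Y^q(\sigma f(s)+D_q(1,s))+\beta-\beta_*\big).
\end{equation}
By \eqref{eq:rad}, as $r\to0$ we have $P=(\beta\varphi(0)^q/N+o(1))r^N$, $X^{q-1}=O(r)$ and $Y^{p-1}\sim\lambda r/N$. In particular $s\to0$.

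Let $(0,r_*)\subset(0,R)$ be the maximal interval on which $P>0$. By \eqref{eq:P} and Lemma \ref{lem:alg}, $P-n$ is nondecreasing on it and strictly increasing near $0$. Hence $P(r_*)>n(r_*)\ge0$. But $P(r_*)=0$, whether $r_*<R$ or $r_*=R$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min} (ii)]
If $u$ were a global minimizer, $|u|$ would be a positive solution, contrary to Theorem \ref{thm:ball}. By Proposition \ref{prop:inf}, $m=-S/2$.
\end{proof}

\begin{remark}\label{rem:value}
In a ball, \eqref{eq:V} holds with the radial field $V=V_0(|x|)x/|x|$, where $V_0=n/(r^{N-1}\varphi)-|\varphi'|^{q-1}$. The Cauchy--Schwarz inequality, which is asymptotically saturated by radial $\zeta$, gives for $p=2q$
$$
m=-\frac1{2(p-1)}\intO V_0^2\,|\nabla\varphi|^{2-p}\,dx .
$$
\end{remark}

\section{Proofs for perforated domains}\label{sec:perf}

We work in the plane until Section \ref{sec:higher}. The idea is to join two chambers with equal $\lambda_1(p)$ and different $\beta_*$ through a thin gap, separated from each chamber by a row of small holes. Such sieves are familiar from homogenization theory, cf.\ \cite{CM}. In the gap, $\varphi$ is small and almost affine, and the gradient of a competitor may be opposite to $\nabla\varphi$. This is how the values of $f$ at negative $s$ enter.

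\subsection{The domains and their first eigenfunctions}
By Lemma \ref{lem:rings}, there are $0\le r_-<1<r_+$ such that $\omega_1=\{r_-<|x|<1\}$ (the unit disc if $r_-=0$) and $\omega_2=\{1<|x|<r_+\}$ satisfy
\begin{equation}\label{eq:chambers}
\lambda_1(p;\omega_1)=\lambda_1(p;\omega_2)=:\Lambda,\qquad\beta_*(\omega_1)>\beta_*(\omega_2).
\end{equation}
For large $k\in\mathbb N$, put
$$
\delta=1/k,\qquad\ell=\sqrt\delta,\qquad\rho_1=1,\qquad\rho_2=1+\ell,\qquad\eps_k=2\pi\delta^p\ell^{1-p}=o(\delta).
$$
Near the circle $|x|=\rho_i$ we use the coordinates $y=(y_1,y_2)$ given by
$$
x=\big(\rho_i-(-1)^i\delta y_1\big)(\cos\delta y_2,\sin\delta y_2).
$$
The $i$th \emph{sieve} consists of the $k$ holes $|y-(0,2\pi j)|\le1$. The \emph{gap} is the ring $\rho_1\le|x|\le\rho_2$; it lies on the side $y_1\ge0$ of both sieves. Let $d(x)$ be the distance to the gap, and put
$$
\Gamma_R=\{\rho_1+R\delta<|x|<\rho_2-R\delta\},\qquad t=(|x|-1)/\ell .
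$$
Fix a small $\tau_0>0$. For $|\tau|\le\tau_0$, let $\Omega_{k,\tau}$ be the ring $\{r_-<|x|<r_++\tau\}$ (a disc if $r_-=0$) with both sieves removed.

A function is called \emph{symmetric} if it is invariant under the rotation by $2\pi/k$. In the coordinates $y$, it becomes a function on a large part of the perforated cylinder $\Cyl=(\R\times\R/2\pi\mathbb Z)\setminus\overline{B_1}$, and the metric $\delta^{-2}|dx|^2$ tends to $|dy|^2$ locally smoothly.

The index $k$ will mark objects associated with $\Omega_k=\Omega_{k,\tau_k}$. The first eigenfunction $\varphi_k$ is symmetric by simplicity. Its flux
$$
M_k(r)=-\int_{|x|=r}F_k\cdot\frac{x}{|x|}\,ds
$$
increases by $\lambda_k\int\varphi_k^{p-1}dx$ across any ring in $\Omega_k$. Functions are extended by zero outside their domains.

\begin{lemma}\label{lem:profile}
Let $c>1$ and $\Phi(t)=c-(c-1)t$. Along a subsequence, one can choose $\tau_k\to0$ and normalize $\varphi_k$ so that the following assertions hold.
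\begin{enumerate}
\item $\lambda_k\to\Lambda$, $|\nabla\varphi_k|\le C$, $\varphi_k\le C(\delta+d)$, and $\varphi_k\to\phi_1+\phi_2$ uniformly and in $C^1_\loc(\omega_1\cup\omega_2)$, where $\phi_i$ is a positive first eigenfunction of $\omega_i$. Within a fixed distance from the circles $|x|=r_++\tau_k$ and (if $r_->0$) $|x|=r_-$, we have $|\nabla\varphi_k|\ge C^{-1}$.
\item There are $R_0,d_0>0$ such that $|\nabla\varphi_k|\ge C^{-1}$ and $\varphi_k\ge C^{-1}d$ wherever $R_0\delta\le d\le d_0$.
\item At the $i$th sieve, $\varphi_k/\delta\to\Psi_i$ in $C^1_\loc(\overline\Cyl)$, where $\Psi_i>0$ in $\Cyl$. The critical set $Z_i$ of $\Psi_i$ is locally finite in $\overline\Cyl$ and does not meet $\partial\Cyl$.
\item $\varphi_k\ge C^{-1}\delta$ in $\Gamma_2$, and $\limsup_k\sup_{\Gamma_R}|\varphi_k/\delta-\Phi(t)|\le C/R$ for every $R\ge2$. Moreover, $(\ell/\delta)\nabla\varphi_k-\Phi'x/|x|\to0$ uniformly for $t$ in compact subsets of $(0,1)$, and $\delta M_k/\eps_k\to(c-1)^{p-1}$ uniformly in $\Gamma_2$.
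\end{enumerate}
\end{lemma}
\begin{proof}
We first take any sequence $\tau_k\to\tau$, normalize $\max\varphi_k=1$, and pass to subsequences freely. Put $\omega_1^\tau=\omega_1$ and $\omega_2^\tau=\{1<|x|<r_++\tau\}$. Compactly supported test functions show that $\lim\lambda_k\le\min_i\lambda_1(p;\omega_i^\tau)$.

As barriers we use radial solutions $w\ge 0$ of $-\Delta_pw=K^{p-1}$ in rings $r'<|x|<r''$ near the unit circle. They are controlled by the fact that $r|w'|^{p-2}w'$ oscillates by at most $CK^{p-1}(r''-r')$. We also use rescaled forms of the interior and boundary $C^{1,\gamma}$ estimates \cite{L88}.

\emph{Step 1: upper bounds.} Let $\mu_i$ be the maximum of $\varphi_k$ on $|x|=\rho_i$, and $\mu=\max\{\mu_1,\mu_2\}$. Let $\nu_1$ and $\nu_2$ be its maxima over $|x|\le\rho_1$ and $|x|\ge\rho_2$. Comparison with barriers gives
\begin{equation}\label{eq:barrier}
\varphi_k\le\mu_i+C\nu_id\ \text{ on the $i$th side of the gap},\qquad
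\sup_{\rm gap}\varphi_k\le\mu+C\ell^{p'}\sup_{\rm gap}\varphi_k .
\end{equation}
If $\mu/\delta\to\infty$, then at one of the sieves $\varphi_k/\mu$ converges to a $p$-harmonic function on $\Cyl$ which vanishes on $\partial\Cyl$ and attains its maximum $1$. This contradicts the strong maximum principle. Hence $\varphi_k\le C(\delta+d)$, and the $C^{1,\gamma}$ estimates at the scale $\delta+d$ give $|\nabla\varphi_k|\le C$.

It follows that $\varphi_k\to\phi_1+\phi_2\not\equiv0$ uniformly, with uniform $C^{1,\gamma}$ bounds away from the unit circle. Here $\phi_i$ is either zero or a positive first eigenfunction of $\omega_i^\tau$, and in the latter case $\lim\lambda_k=\lambda_1(p;\omega_i^\tau)$. Also, $\varphi_k/\delta\to\Psi_i$ in $C^1_\loc(\overline\Cyl)$, where $\Psi_i\ge0$ is $p$-harmonic and vanishes on $\partial\Cyl$.

\emph{Step 2: the gap.} Since $\varphi_k\le C\delta$ in the gap, $|\nabla\varphi_k|\le C/R$ on $\partial\Gamma_R$ for $R\ge2$ and large $k$. By symmetry, $\varphi_k$ oscillates by at most $C\delta/R$ on each of these two circles. In $\Gamma_R$, $\varphi_k$ lies between the barrier with $K=0$ whose boundary values are the minima of $\varphi_k$ on the two circles, and the barrier with $K=C\delta$ whose boundary values are the maxima. Both barriers are affine in $t$ up to $o(\delta)$. In the limit,
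\begin{equation}\label{eq:Psi}
\min_{y_1=R}\Psi_i\le\Psi_i(y)\le\max_{y_1=R}\Psi_i\le\min_{y_1=R}\Psi_i+C/R\qquad\text{for } y_1\ge R .
\end{equation}
Thus $\Psi_i$ has a limit $c_i$ as $y_1\to+\infty$, and
\begin{equation}\label{eq:affine}
\limsup_k\,\sup_{\Gamma_R}\big|\varphi_k/\delta-(1-t)c_1-tc_2\big|\le C/R .
\end{equation}

\emph{Step 3: $c_i>0$ if and only if $\phi_i\not\equiv0$.} If $\phi_i\equiv0$, then $\nu_i\to0$. By \eqref{eq:barrier} and \eqref{eq:Psi}, $\Psi_i$ attains its supremum, so $\Psi_i\equiv0$ and $c_i=0$.

Let $\phi_i\not\equiv0$, and fix a small $d_0$. By Hopf's lemma and the monotonicity of $M_k$, we have $(-1)^{i+1}M_k\ge C^{-1}$ on the circles with $2\delta\le d\le d_0$ on the $i$th side. Hence $\Psi_i\not\equiv0$, so $\Psi_i>0$ in $\Cyl$, and $c_i>0$ by \eqref{eq:Psi}. The flux bound also shows that $\partial\varphi_k/\partial d\ge C^{-1}$ at some point of each such circle. By symmetry and the $C^{1,\gamma}$ estimate, this derivative oscillates on the circle by at most $C(\delta/d)^\gamma$. This gives (ii) on the $i$th side, with $R_0$ large. Critical points of a nonconstant planar $p$-harmonic function are isolated \cite{M}, and $\nabla\Psi_i\ne0$ on $\partial\Cyl$ by Hopf's lemma. This gives (iii).

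\emph{Step 4: choice of $\tau_k$.} For fixed $k$, the ratio of the values of the first eigenfunction of $\Omega_{k,\tau}$ at $(1+\ell/3,0)$ and $(1+2\ell/3,0)$ is continuous in $\tau$. By \eqref{eq:affine} it tends to $(2c_1+c_2)/(c_1+2c_2)$. For $\tau=-\tau_0$ we have $\phi_2\equiv0$ and the limit is $2$. For $\tau=\tau_0$ we have $\phi_1\equiv0$ and the limit is $1/2$. So we can choose $\tau_k$ for which the ratio equals $(2c+1)/(c+2)$. Then $c_1=cc_2>0$, both $\phi_i$ are nonzero, and therefore $\tau_k\to0$. Dividing $\varphi_k$ by $c_2$, we get (i)--(iii) and the first two claims of (iv). The convergence of gradients in (iv) follows from the $C^{1,\gamma}$ estimate at the scale $\ell$. It determines $M_k$ at $t=1/2$, and $M_k$ varies in $\Gamma_2$ by $O(\ell\delta^{p-1})=o(\eps_k/\delta)$.
\end{proof}

By (i), $\varphi_k\to\phi_1+\phi_2$ in $W^{1,p}(\R^2)$. Hence $\beta_*(\Omega_k)$ tends to a number $\beta_\infty$ lying strictly between $\beta_*(\omega_2)$ and $\beta_*(\omega_1)$, and
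\begin{equation}\label{eq:g0}
g_0:=G_{\beta_\infty}(\phi_1)=-G_{\beta_\infty}(\phi_2)>0 .
\end{equation}

\subsection{Crossing the sieves and the gap}

\begin{lemma}\label{lem:sieve}
Let $\chi_k\in W^{1,1}_\loc(\Omega_k)$ be symmetric, let $\chi_k\to0$ in $L^1_\loc(\omega_i)$, and assume that
\begin{equation}\label{eq:BV}
\int_U\varphi_k|\nabla\varphi_k|^{p-1}|\nabla\chi_k|\,dx\le C\big(\sqrt{\eps_k|U|}+\eps_k\big)\quad\text{for all measurable } U\subset\Omega_k .
\end{equation}
Then, at the $i$th sieve, $\chi_k\to0$ in $W^{1,1}_\loc(\Cyl\setminus Z_i)$. Consequently, for each $R\ge2$ there are $R_k\in[R,R+1]$ such that $\chi_k\to0$ uniformly on the circles $y_1=R_k$. The same holds on suitable circles around any point of $Z_i$, with radii in any prescribed compact interval of small positive numbers.
\end{lemma}
\begin{proof}
Split the zone $R_0\delta\le d\le d_0$ on the $i$th side into rings on which $d$ is comparable to $2^j\delta$. By Lemma \ref{lem:profile} (ii) and \eqref{eq:BV}, the integral of $|\nabla\chi_k|$ over the zone is at most
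$$
C\sum_{j\ge0}\Big(\sqrt{\eps_k/(2^j\delta)}+\eps_k/(2^j\delta)\Big)\to0 .
$$
Hence the means of $|\chi_k|$ over the circles of the zone tend to zero uniformly. A compact set $K\subset\Cyl\setminus Z_i$ corresponds to a symmetric set $U$ with $|U|\le C\delta$, on which $\varphi_k|\nabla\varphi_k|^{p-1}\ge C^{-1}\delta$. Therefore $\int_K|\nabla_y\chi_k|\,dy\le C\int_U|\nabla\chi_k|\,dx\to0$. As $\Cyl\setminus Z_i$ is connected, Poincar\'e's inequality gives the first claim. The others follow from Fubini's theorem and the embedding $W^{1,1}\subset L^\infty$ on a circle.
\end{proof}

\begin{lemma}\label{lem:gap}
Let $\Gamma=\{r'<|x|<r''\}\subset\Gamma_2$. Let $w\in W^{1,1}(\Gamma)$ satisfy $w\ge w_1$ on $|x|=r'$ and $w\le w_2$ on $|x|=r''$, where $w_1,w_2\in\R$. Then, for large $k$,
$$
\int_\Gamma(F_k\cdot\nabla w)_+\,dx\ge M_k(r')(w_1-w_2).
$$
\end{lemma}
\begin{proof}
Since $M_k(r')>0$, we may assume that $w_1>w_2$. Let $\tilde w=(\min\{w,w_1\}-w_2)_+$. The left-hand side is at least
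$\int_\Gamma F_k\cdot\nabla\tilde w\,dx=M_k(r')(w_1-w_2)+\lambda_k\int_\Gamma\varphi_k^{p-1}\tilde w\,dx$.
\end{proof}

\subsection{The reduced functional}
For $a_1,a_2>0$, put $s=(ca_1-a_2)/(c-1)$ and
\begin{equation}\label{eq:h}
\begin{aligned}
h(a_1,a_2)&=(c-1)^{p-1}\big((c-1)|s|^p+a_2^p-ca_1^p\big)\\
&=(c-1)^{p-1}\big(D_p(a_2,s)-cD_p(a_1,s)\big).
\end{aligned}
\end{equation}
As $ca_1=(c-1)s+a_2$, strict convexity shows that $h>0$ unless $a_1=a_2$. In what follows, $H$ and $G$ refer to $\Omega_k$.

\begin{lemma}\label{lem:gamma}
\begin{enumerate}
\item For any $a_1,a_2>0$ there are symmetric nonnegative $v_k\in\W(\Omega_k)$ with $v_k\to a_1\phi_1+a_2\phi_2$ in $W^{1,p}(\R^2)$ and $\limsup H(v_k)/\eps_k\le h(a_1,a_2)$.
\item Let $v_k\in\W(\Omega_k)$ be symmetric and nonnegative, with $\|v_k\|_p\le C$ and $H(v_k)\le C\eps_k$. Then, along a subsequence, $v_k\to a_1\phi_1+a_2\phi_2$ in $W^{1,p}(\R^2)$ for some $a_1,a_2\ge0$. If $a_1,a_2>0$, then $\liminf H(v_k)/\eps_k\ge h(a_1,a_2)$.
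\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $z(t)$ be positive and Lipschitz, equal to $a_1$ for $t\le\eta$ and to $a_2$ for $t\ge1-\eta$, with some $\eta>0$. The functions $v_k=z(t)\varphi_k$ have bounded gradients and converge as required. By \eqref{eq:HG} and Lemma \ref{lem:profile} (iv),
$$
\frac{H(v_k)}{\eps_k}\to\int_0^1D_p((z\Phi)',z\Phi')\,dt=\int_0^1|(z\Phi)'|^p\,dt+(c-1)^{p-1}(a_2^p-ca_1^p).
$$
The right-hand side tends to $h(a_1,a_2)$ as $z\Phi$ approaches the affine function with end values $ca_1$ and $a_2$. A diagonal argument concludes the proof.

(ii) The sequence is bounded in $W^{1,p}(\R^2)$; let $v$ be a weak limit. As $v_k$ vanishes on the holes, the trace inequality in each cell of the first sieve gives $\int_{|x|=1}v_k^p\,ds\le C\delta^{p-1}$. Hence $v\in\W(\omega_1\cup\omega_2)$, and
$$
\Lambda\|v\|_p^p\le\|\nabla v\|_p^p\le\lim\|\nabla v_k\|_p^p=\Lambda\|v\|_p^p .
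$$
So $v=a_1\phi_1+a_2\phi_2$ and the convergence is strong.

Let $a_1,a_2>0$. By density we may assume that $v_k=z_k\varphi_k$ with symmetric $z_k\in\mathcal Z$. Put $e_k=D_p(\nabla v_k,z_k\nabla\varphi_k)$, so that $\int e_k\,dx=H(v_k)$. Let $\chi_k+a_i$ be the truncation of $z_k$ to $[a_i/2,2a_i]$. By \eqref{eq:Dlow},
$$
\varphi_k|\nabla\varphi_k|^{p-1}|\nabla\chi_k|\le C(\sqrt{e_k}+e_k),
$$
so \eqref{eq:BV} holds. By Lemma \ref{lem:sieve}, for any $R\ge2$ there are rings $\Gamma$ with $\Gamma_{R+1}\subset\Gamma\subset\Gamma_R$ such that $z_k\to a_1$ uniformly on the inner circle and $z_k\to a_2$ uniformly on the outer one. With $s$ as in \eqref{eq:h}, take
$$
w=-\varphi_kD_p(z_k,s)=p|s|^{p-2}s\,v_k-(p-1)|s|^p\varphi_k-z_k^p\varphi_k .
$$
Young's inequality and \eqref{eq:picone} give $F_k\cdot\nabla w\le|\nabla v_k|^p-F_k\cdot\nabla(z_k^p\varphi_k)=e_k$. Lemmas \ref{lem:gap} and \ref{lem:profile} (iv) now yield
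$$
\liminf\frac{H(v_k)}{\eps_k}\ge(c-1)^{p-1}\big(D_p(a_2,s)-cD_p(a_1,s)\big)-\frac CR .
$$
It remains to let $R\to\infty$.
\end{proof}

\begin{proposition}\label{prop:sol}
Let $p\notin I(q)$. If $c$ is close to $1$ and $k$ is large, then $\beta_{ps}(\Omega_k)>\beta_*(\Omega_k)$.
\end{proposition}
\begin{proof}
Consider $\mathcal E(a_1,a_2)=\frac1ph(a_1,a_2)+\frac{g_0}q(a_1^q-a_2^q)$. For $b>1$,
$$
\min_{a>0}\mathcal E(a,ab)=-C_0\,\mathcal R(b)^{-q/(p-q)},\qquad\mathcal R(b)=\frac{h(1,b)}{(b^q-1)^{p/q}},
$$
with $C_0>0$ independent of $b$. Put $c=1+\eta$ and $b=1+\eta(1-s)$ with $s<1$. As $\eta\to0$,
$$
q^{p/q}\eta^{p/q-p}\,\mathcal R(b)\to\mathcal R_0(s):=\frac{D_p(s,1)}{(1-s)^{p/q}},\qquad
\text{and}\qquad\frac{\mathcal R_0'(s)}{\mathcal R_0(s)}=-\frac{p\,f(s)}{q(1-s)D_p(s,1)}
$$
by \eqref{eq:f}. Since $p\notin I(q)$, $\mathcal R_0'$ is positive at some $s\le0$, whereas $\mathcal R_0(s)\to\infty$ as $s\to-\infty$. Hence, for small $\eta$, there are $1<b_1<b_2<b_3$ with $\mathcal R(b_2)<\min\{\mathcal R(b_1),\mathcal R(b_3)\}$. Fix such $\eta$. For small $\kappa>0$, the compact set
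$$
K=\{(a,ab):\ \kappa\le a\le\kappa^{-1},\ b_1\le b\le b_3\}
$$
then satisfies $\min_K\mathcal E<\min_{\partial K}\mathcal E$.

Let $\beta_k=\beta_*(\Omega_k)+1/k$, and put
$$
\mathcal E_k(v)=\frac{H(v)}{p\,\eps_k}+\frac{G_{\beta_k}(v)}q,\qquad
\theta(v)=\bigg(\frac{\|v\|_{L^p(|x|<1)}}{\|\phi_1\|_p},\frac{\|v\|_{L^p(|x|>1)}}{\|\phi_2\|_p}\bigg).
$$
The set of symmetric $v\in\W(\Omega_k)$ with $\theta(v)\in K$ is weakly closed and bounded in $L^p$. So $\mathcal E_k$ has a minimizer $v_k\ge0$ on it. By Lemma \ref{lem:gamma} (i) and \eqref{eq:g0}, $\limsup\mathcal E_k(v_k)\le\min_K\mathcal E$. In particular $H(v_k)\le C\eps_k$, and Lemma \ref{lem:gamma} (ii) shows that $\theta(v_k)\notin\partial K$ for large $k$.

Thus $v_k$ is a local minimizer of $\mathcal E_k$ among symmetric functions. Averaging test functions over the rotations, we see that it is a critical point of $\mathcal E_k$ in $\W(\Omega_k)$. Therefore $\eps_k^{-1/(p-q)}v_k$ is a positive solution of $(GEV;\lambda_k,\beta_k)$.
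\end{proof}

\subsection{The case $p=2q$}
Let $\widehat S\ge S$ be the supremum of $L(\zeta)^2/Q(\zeta)$ over all nonconstant bounded $\zeta\in W^{1,1}_\loc$ with $Q(\zeta)<\infty$. For such $\zeta$ we have $\varphi\nabla\zeta\in L^1$ by Lemma \ref{lem:DS}. This larger class will be needed in Section \ref{sec:higher}.

\begin{proposition}\label{prop:att}
Let $p=2q$. If $c$ is close to $1$ and $k$ is large, then $m(\Omega_k)<-\widehat S(\Omega_k)/2$.
\end{proposition}
\begin{proof}
Put $h_0=(p-1)c(c-1)^{p-2}$. We claim that
\begin{equation}\label{eq:claim}
\limsup\eps_k\widehat S(\Omega_k)\le g_0^2/h_0 .
\end{equation}
Let $\zeta_k$ be admissible functions with $Q_k(\zeta_k)\le\eps_k$. We have to show that $\limsup|L_k(\zeta_k)|\le g_0/\sqrt{h_0}$. Averaging over the rotations preserves $L_k$ and does not increase $Q_k$, so we take $\zeta_k$ symmetric. Since $2(q-1)=p-2$, the gradient term of $L_k(\zeta_k)$ is $O(\sqrt{\eps_k})$. It remains to study $\int g_k\zeta_k\,dx$.

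\emph{Step 1: the values in the chambers.} By Lemma \ref{lem:DS} and the Cauchy--Schwarz inequality, $\nabla\zeta_k\to0$ in $L^1_\loc(\omega_1\cup\omega_2)$. After subtracting a constant from $\zeta_k$, there are $\kappa_k\in\R$ such that
\begin{equation}\label{eq:zeta}
\zeta_k-\kappa_k\to0\ \text{ in } W^{1,1}_\loc(\omega_1),\qquad\zeta_k\to0\ \text{ in } W^{1,1}_\loc(\omega_2).
\end{equation}
The Cauchy--Schwarz inequality also gives \eqref{eq:BV} for $\zeta_k$. So Lemma \ref{lem:sieve} applies to $\zeta_k-\kappa_k$ at the first sieve and to $\zeta_k$ at the second one. For $\sigma\in\R$, take $w=2\sigma\delta\zeta_k+\sigma^2\delta^2/\varphi_k$. Then
$$
F_k\cdot\nabla w=2\sigma\delta F_k\cdot\nabla\zeta_k-\frac{\sigma^2\delta^2|\nabla\varphi_k|^p}{\varphi_k^2}
\le\frac{\varphi_k^2\,\A_k\nabla\zeta_k\cdot\nabla\zeta_k}{p-1}.
$$
Applying Lemma \ref{lem:gap} as before, we get, for every fixed $\sigma$,
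$$
(p-1)(c-1)^{p-1}\limsup\big(2\sigma\kappa_k-\sigma^2(1-1/c)\big)\le1 .
$$
Hence $\kappa_k$ is bounded, and we may assume that $\kappa_k\to\kappa$. Optimizing in $\sigma$ gives $h_0\kappa^2\le1$.

\emph{Step 2: no concentration.} Let $\psi=(|\zeta_k|-|\kappa|-1)_+$. We show that
\begin{equation}\label{eq:noconc}
\int_{\Omega_k}(\varphi_k^p+|\nabla\varphi_k|^p)\,\psi^2\,dx\le C\eps_k .
\end{equation}
By Lemma \ref{lem:profile} (i)--(iii), for large $k$ we have $|\nabla\varphi_k|^p\ge4\lambda_k\varphi_k^p$ outside the union of the following sets $U$:
\begin{itemize}
\item a large concentric ring (or disc) in each $\omega_i$, at a distance from $\partial\omega_i$ bounded below;
\item a ring between $\Gamma_3$ and $\Gamma_2$;
\item small discs around the points of $Z_i$ with $-R_0\le y_1\le3$, finitely many in each cell.
\end{itemize}
These sets have bounded overlap, and $\sup_U\varphi_k\le C\inf_U\varphi_k$ for each of them. By \eqref{eq:zeta} and Lemma \ref{lem:sieve}, their radii can be chosen so that $\psi=0$ on $\partial U$. Testing the equation for $\varphi_k$ with $\psi^2/\varphi_k$ in $U$, we get
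$\lambda_k\int_U\varphi_k^{p-2}\psi^2\,dx\le\int_U|\nabla\varphi_k|^{p-2}|\nabla\psi|^2\,dx$.
Multiplying by $\sup_U\varphi_k^2$ and summing over $U$, we obtain
$$
\lambda_k\int_{\Omega_k}\varphi_k^p\psi^2\,dx\le\frac14\int_{\Omega_k}|\nabla\varphi_k|^p\psi^2\,dx+CQ_k(\psi).
$$
On the other hand, testing with $\varphi_k\psi^2$ and using Young's inequality, we have
$$
\int_{\Omega_k}|\nabla\varphi_k|^p\psi^2\,dx\le2\lambda_k\int_{\Omega_k}\varphi_k^p\psi^2\,dx+4Q_k(\psi).
$$
Since $Q_k(\psi)\le\eps_k$, the last two estimates prove \eqref{eq:noconc}.

As $g_k^2\le C(\varphi_k^p+|\nabla\varphi_k|^p)$, \eqref{eq:noconc} gives $\int|g_k|\psi\,dx\to0$. So we may replace $\zeta_k$ by its truncation at $\pm(|\kappa|+1)$. The $g_k$ are uniformly bounded, and \eqref{eq:zeta}, \eqref{eq:g0} give $\int g_k\zeta_k\,dx\to\kappa g_0$. This proves \eqref{eq:claim}.

\emph{Step 3: a competitor.} For $p=2q$ and $G(v)<0<H(v)$, we have $\min_{a>0}E(av)=-G(v)^2/(2qH(v))$. Use Lemma \ref{lem:gamma} (i) with $(a_1,a_2)=(1,c)$, for which $h=(c-1)^{p-1}(c^p-c)$. We get
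$$
\liminf\big(-2\eps_km(\Omega_k)\big)\ge\frac{g_0^2(c^q-1)^2}{q(c-1)^{p-1}(c^p-c)}
=\frac{g_0^2}{h_0}\cdot\frac{(p-1)(c^q-1)^2}{q(c-1)(c^{p-1}-1)} .
$$
The last factor tends to $q>1$ as $c\to1$. Together with \eqref{eq:claim}, this completes the proof.
\end{proof}

\subsection{Higher dimensions and conclusion}\label{sec:higher}
Let $N\ge3$, and let $\omega\subset\R^2$ be a smooth bounded domain. For large $T$, consider the smooth bounded domain
$$
\Omega^T=\{(x_1,x')\in\R\times\R^{N-1}:\ (x_1,|x'|-T)\in\omega\}.
$$

\begin{lemma}\label{lem:rot}
The following assertions hold for all large $T$:
\begin{enumerate}
\item if $\beta_{ps}(\omega)>\beta_*(\omega)$, then $\beta_{ps}(\Omega^T)>\beta_*(\Omega^T)$;
\item if $p=2q$ and $m(\omega)<-\widehat S(\omega)/2$, then $m(\Omega^T)<-S(\Omega^T)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $O(N-1)$-invariant functions on $\Omega^T$ with functions of $y\in\omega$, and divide all integrals by $|\mathbb S^{N-2}|T^{N-2}$. This rescales $m$ and $S$ by the same factor. The integrals become integrals over $\omega$ with the weight $(1+y_2/T)^{N-2}$, which tends to $1$ uniformly. Objects without a superscript refer to $\omega$.

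The first eigenfunction $\varphi^T$ is invariant, and $\lambda^T\to\lambda$. The local $C^{1,\gamma}$ estimates of \cite{L88,L91} are uniform in $T$. Hence, after normalization, $\varphi^T\to\varphi$ in $C^1(\overline\omega)$, and $\beta_*^T\to\beta_*$.

(i) Let $u$ be a positive solution in $\omega$ for some $\beta>\beta_*$, and fix $\beta'\in(\beta_*,\beta)$. Let $u^T\in\W(\Omega^T)$ solve
$$
-\Delta_pu^T-\Delta_qu^T=\lambda u^{p-1}+\beta u^{q-1}.
$$
By uniqueness, $u^T$ is invariant. It is bounded uniformly in $T$, by comparison with a function of $x_1$. The $C^{1,\gamma}$ estimates and uniqueness for the limit problem give $u^T\to u$ in $C^1(\overline\omega)$, so $u^T/u\to1$ uniformly. Thus, for large $T$, $u^T$ is a supersolution of $(GEV;\lambda^T,\beta')$ and $\beta'>\beta_*^T$. Now apply Lemma \ref{lem:super}.

(ii) Fixed test functions show that $\limsup m^T\le m$. It suffices to prove that $\limsup S^T\le\widehat S$. By averaging, we need only consider invariant Lipschitz functions $\zeta^T$ with $Q^T(\zeta^T)\le1$ and $\int_\omega\zeta^T\,dy=0$. By Lemma \ref{lem:DS}, applied in balls of fixed radius in $\Omega^T$, the functions $|\nabla\varphi^T|^{3/2-p}$ are bounded in $L^1(\omega)$. By H\"older's inequality and \eqref{eq:BS}, $\varphi^T\nabla\zeta^T$ and $\zeta^T$ are then bounded in $L^r(\omega)$ for some $r>1$. Along a subsequence they converge weakly to $\varphi\nabla\zeta$ and $\zeta$. As the coefficients converge uniformly, $L^T(\zeta^T)\to L(\zeta)$ and $Q(\zeta)\le1$. Approximating $\zeta$ by its truncations, we get $L(\zeta)^2\le\widehat S$.
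\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min} (iii)]
Combine Proposition \ref{prop:att}, Lemma \ref{lem:rot} (ii) and Proposition \ref{prop:inf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The implication (iii)$\Rightarrow$(i) follows from Proposition \ref{prop:sol} and Lemma \ref{lem:rot} (i). The implication (ii)$\Rightarrow$(iii) follows from Lemma \ref{lem:super}, since a positive solution for $\beta>\beta_*$ is a supersolution for $\beta_*$.

For (i)$\Rightarrow$(ii) we add the equality case to the argument of \cite{BT20}. Let $u$ be a positive solution for $\beta=\beta_*$. For $p\in I(q)$, \cite[Theorem 1.8]{BT20} states that
$$
|\nabla u|^{p-2}\nabla u\cdot\nabla(\varphi^qu^{1-q})\le F\cdot\nabla(\varphi^{q-p+1}u^{p-q}),
$$
and the integral of the right-hand side is $\lambda\intO\varphi^qu^{p-q}dx$. Testing the equation with $\varphi^qu^{1-q}$ and using Picone's identity for the $q$-Laplacian, we obtain $\intO D_q(\nabla\varphi,(\varphi/u)\nabla u)\,dx\le0$. Hence $u$ is a multiple of $\varphi$, and then $\varphi$ is an eigenfunction of $-\Delta_q$, which is impossible.
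\end{proof}

\begin{remark}\label{rem:conn}
If $p\notin I(q)$ and $p\le N-1$, the inequality $\beta_{ps}>\beta_*$ occurs also in domains with connected boundary. Join the boundary components of the above example by disjoint smooth arcs, and remove thin smooth neighbourhoods of them. The arcs have zero $p$-capacity, so $\lambda_1(p)$ and $\beta_*$ change arbitrarily little. The original solution is bounded, hence it is a supersolution in the new domain for a slightly smaller $\beta$, and Lemma \ref{lem:super} applies.
\end{remark}

\appendix
\section{Appendix}\label{sec:app}

\begin{lemma}\label{lem:rings}
For all $1<q<p$ there are $0\le r_-<1<r_+$ such that \eqref{eq:chambers} holds.
\end{lemma}
\begin{proof}
Let $A_0\subset\R^2$ be the disc centred at $0$ with $\lambda_1(p;A_0)=1$. Let $A_1,A_2,\dots$ be the successive adjacent concentric annuli with $\lambda_1(p;A_j)=1$. Their radii tend to infinity. So the radial profiles of their first eigenfunctions converge, after translation and normalization, to the first eigenfunction $\psi$ of the interval $(-a,a)$ with $\lambda_1(p)=1$. Thus $\beta_*(A_j)\to\beta_0:=\beta_*((-a,a))$. It suffices to show that $\beta_*(A_0)>\beta_0$. Indeed, then $\beta_*(A_j)>\beta_*(A_{j+1})$ for some $j$, and a dilation finishes the proof.

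On $(0,a)$, the function $y=-\psi'/\psi$ increases from $0$ to $\infty$ and satisfies $(y^{p-1})'=1+(p-1)y^p$. Put
$$
n(x)=\int_0^x\psi^q(\beta_0-y^q)\,dt>0,\qquad e=\psi^qy^{p-1},
$$
and define a function $\theta>0$ on $(0,\infty)$ by $n=e\,\theta(y)$. For every constant $\vartheta>0$,
$$
(n-\vartheta e)'=\psi^q\big(\beta_0-\vartheta-y^q+\vartheta(q+1-p)y^p\big).
$$
If $p\ge q+1$, the bracket is decreasing and $n-\vartheta e$ vanishes at $0$. If $p<q+1$, the bracket first decreases and then increases, and $n-\vartheta e$ vanishes at both $0$ and $a$. In either case $n-\vartheta e$ never passes from negative to positive values, and it is not identically zero. Hence $\theta$ is nonincreasing and nonconstant. Moreover, $\theta$ is bounded, and $y^{p-1}\theta(y)=n/\psi^q=O(y^{q-1})$ as $y\to\infty$.

Now let $\phi(r)$ be the first eigenfunction of $A_0$, and $Y=-\phi'/\phi$. Then $Y$ ranges over $(0,\infty)$ and $(Y^{p-1})'=1+(p-1)Y^p-Y^{p-1}/r$. Comparing with the identity $(e\,\theta(y))'=\psi^q(\beta_0-y^q)$, we get
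$$
\big(r\phi^qY^{p-1}\theta(Y)\big)'=r\phi^q(\beta_0-Y^q)-\frac1{p-1}\,\phi^qY^p\theta'(Y).
$$
The function under the derivative vanishes at the centre and on $\partial A_0$. Integrating, we obtain $\int r\phi^q(\beta_0-Y^q)\,dr<0$, that is, $\beta_*(A_0)>\beta_0$.
\end{proof}

\small
\begin{thebibliography}{99}

\bibitem{AH}
\textsc{Allegretto, W., and Huang, Y.~X.} A Picone's identity for the $p$-Laplacian and applications. \textit{Nonlinear Anal.}, 32 (1998), 819--830.

\bibitem{BS}
\textsc{Boas, H.~P., and Straube, E.~J.} Integral inequalities of Hardy and Poincar\'e type. \textit{Proc. Amer. Math. Soc.}, 103 (1988), 172--176.

\bibitem{B26}
\textsc{Bobkov, V.} On the generalized Fredholm alternative for the $p$-Laplacian with resonant subhomogeneous terms. arXiv:2609.25768 (2026).

\bibitem{BK}
\textsc{Bobkov, V., and Kolonitskii, S.} Improved Friedrichs inequality for a subhomogeneous embedding. arXiv:2210.14111 (2022).

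\bibitem{BT15}
\textsc{Bobkov, V., and Tanaka, M.} On positive solutions for $(p,q)$-Laplace equations with two parameters. \textit{Calc. Var. Partial Differential Equations}, 54 (2015), 3277--3301.

\bibitem{BT18}
\textsc{Bobkov, V., and Tanaka, M.} Remarks on minimizers for $(p,q)$-Laplace equations with two parameters. \textit{Commun. Pure Appl. Anal.}, 17 (2018), 1219--1253. Numbering as in arXiv:1706.03034.

\bibitem{BT20}
\textsc{Bobkov, V., and Tanaka, M.} Generalized Picone inequalities and their applications to $(p,q)$-Laplace equations. \textit{Open Math.}, 18 (2020), 1030--1044. Numbering as in arXiv:2004.02928.

\bibitem{BT22}
\textsc{Bobkov, V., and Tanaka, M.} Multiplicity of positive solutions for $(p,q)$-Laplace equations with two parameters. \textit{Commun. Contemp. Math.}, 24 (2022), 2150008. Numbering as in arXiv:2007.11623.

\bibitem{BL}
\textsc{Brasco, L., and Lindgren, E.} Uniqueness of extremals for some sharp Poincar\'e--Sobolev constants. arXiv:2201.03394 (2022).

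\bibitem{CM}
\textsc{Cioranescu, D., and Murat, F.} A strange term coming from nowhere. In \textit{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.

\bibitem{DS}
\textsc{Damascelli, L., and Sciunzi, B.} Regularity, monotonicity and symmetry of positive solutions of $m$-Laplace equations. \textit{J. Differential Equations}, 206 (2004), 483--515.

\bibitem{DD}
\textsc{Drelichman, I., and Dur\'an, R.~G.} Improved Poincar\'e inequalities with weights. \textit{J. Math. Anal. Appl.}, 347 (2008), 286--293.

\bibitem{FT}
\textsc{Fleckinger-Pell\'e, J., and Tak\'a\v{c}, P.} An improved Poincar\'e inequality and the $p$-Laplacian at resonance for $p>2$. \textit{Adv. Differential Equations}, 7 (2002), 951--971.

\bibitem{L88}
\textsc{Lieberman, G.~M.} Boundary regularity for solutions of degenerate elliptic equations. \textit{Nonlinear Anal.}, 12 (1988), 1203--1219.

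\bibitem{L91}
\textsc{Lieberman, G.~M.} The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations. \textit{Comm. Partial Differential Equations}, 16 (1991), 311--361.

\bibitem{M}
\textsc{Manfredi, J.~J.} $p$-harmonic functions in the plane. \textit{Proc. Amer. Math. Soc.}, 103 (1988), 473--479.

\bibitem{PS}
\textsc{Pucci, P., and Serrin, J.} \textit{The Maximum Principle}. Birkh\"auser, 2007.

\end{thebibliography}
\end{document}
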